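\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{String Breaking from Ladder Diagrams\\ for Wilson Loops of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar diagrams without internal vertices are known to imitate string breaking for two coaxial circular Wilson loops in ${\cal N}=4$ SYM theory. The strong-coupling limit of such diagrams is found here for any number of smooth loops of arbitrary shape, at each order of the $1/N$ expansion. The exponent is given by a variational problem. It implies a phase transition for a generic pair of loops, and it can be evaluated explicitly in several new cases. In the ladder limit, where interaction vertices decouple, the exponent is shown to coincide with the classical string action in $AdS_5\times S^5$ for every pair of contours.
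\end{abstract}

\section{Introduction}

According to the AdS/CFT correspondence, the planar diagrams of ${\cal N}=4$ supersymmetric Yang-Mills (SYM) theory add up to a string. Wilson loops are a natural place to watch this happen, since at large 't~Hooft coupling $\lambda$ they are described by minimal surfaces that end on the contours \cite{Mal98,Rey98,Dru99}. This prediction applies to contours of any shape. The resummations of Feynman diagrams that can be compared with it have mostly been confined to very special ones.

The diagrams that are easiest to resum have no internal vertices. They give the exact answer for a circle \cite{Eri00,Dru00,Pes07} and the right qualitative behavior for anti-parallel lines \cite{Eri99}. Zarembo \cite{Zar01} conjectured that their sum always behaves like a string at strong coupling. He tested this on two coaxial circles and found a counterpart of the Gross-Ooguri phase transition \cite{Gro98}, in which the string between two loops breaks. Correa, Pisani and Rios Fukelman \cite{Cor18a} extended the calculation to unequal radii and to an angular separation on $S^5$. They showed that the agreement with string theory becomes quantitative in the ladder limit of \cite{Cor12}, where the angle is large and imaginary. Together with Zarembo \cite{Cor18b}, they rederived the Dyson equations, found that the transition is of second order, and solved the equations for three circles in the supersymmetric case. Ladder diagrams have since been applied to operator insertions on coaxial circles \cite{Cor23} and to the fusion of Wilson lines \cite{Che26}. In all of this work the contours have a continuous symmetry, which typically reduces the resummation to a Schr\"odinger problem.

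My aim is to dispense with the symmetry. I will prove that the diagrams without internal vertices exponentiate for arbitrary smooth loops, at any fixed genus, and that the exponent is given by the variational formula (\ref{main}). String breaking then turns out to be a general property of these diagrams, although the second-order transition is special to coaxial circles. In the ladder limit the exponent becomes a conformally invariant functional of two arbitrary contours, and I will derive the same functional from the string action. To my knowledge, these results were previously available only for symmetric contours.

Several ingredients are borrowed. The function $D$ that appears below is a local version of the inverse resolvent of \cite{Zar01}; a position-dependent version was used in a WKB estimate for parallel circles in \cite{Cor18b}. The reduction of diagrams of fixed genus to finitely many skeletons is standard in combinatorics \cite{Cha07}. Maximization over monotone curves is familiar from the work of Deuschel and Zeitouni on increasing subsequences \cite{Deu95}. Guionnet and Mazza \cite{Gui04} studied the planar sum on a line, mainly for stationary kernels, and proved for positive-definite kernels an upper bound equivalent to the total curvature term in (\ref{curv}). Calibrations were applied to supersymmetric Wilson loops in \cite{Dym06}.

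Sec.~\ref{GO} recalls the string picture. The diagrams are resummed in sec.~\ref{ladder}, and the phase transition is studied in sec.~\ref{break}. The comparison with the string action is made in sec.~\ref{limit}.

\section{Gross-Ooguri phase transition}\label{GO}

Let $x(s)$ be a closed contour parameterized by arc length, with unit tangent $e(s)$ and curvature $\kappa(s)=|e'(s)|$. The locally supersymmetric Wilson loop is
\begin{equation}
P(C)=\tr{\rm P}\exp\oint_C ds\,\bigl(iA_\mu e_\mu+\Phi_I\theta_I\bigr),\qquad \theta^2=1 .
\end{equation}
I take $\theta$ constant along each loop. At strong coupling a connected correlator $W$ of such operators obeys
\begin{equation}\label{arealaw}
\ln W\simeq-\frac{\sqrt\lambda}{2\pi}\,A ,
\end{equation}
where $A$ is the regularized area of the minimal surface. For a minimal disk in three-dimensional hyperbolic space the Gauss-Bonnet formula gives $A\le-2\pi$, with equality for the hemisphere \cite{Ale08}. The circle, with $\ln W\simeq\sqrt\lambda$, thus has the smallest exponent.

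Two loops can be spanned by a cylinder or by two disks. The cylinder dominates when the loops are close and suitably oriented. Beyond a finite distance the disks take over, and the exponent becomes exactly the sum of the exponents of the two loops. This is the Gross-Ooguri transition \cite{Gro98}. For coaxial circles it is of first order \cite{Zar99,Ole00}.

I will need the action of the cylinder in a precise form. Define a \emph{matching} of $C_1$ and $C_2$ to be a closed curve $(x(\tau),y(\tau))$ in $C_1\times C_2$, on which $x$ goes once around $C_1$ along its orientation and $y$ goes once around $C_2$ against its orientation. Either point may pause, but neither may turn back. The world-sheet is a cylinder of width $w$ and circumference $T$. It is mapped to $AdS_5$ by a Lipschitz map $X=(\xi,z)$, and the metric is $(d\xi^2+dz^2)/z^2$. At the two ends $z=\eps$, while the boundary values of $\xi$ form a matching. Following Douglas \cite{Dou31}, the least area is the infimum of the conformal gauge action over the maps, the matchings and the modulus $T/w$.

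If the angle between $\theta_1$ and $\theta_2$ is $\gamma$, the $S^5$ part of the action is minimized by uniform motion along a great circle, and equals $\gamma^2T/2w$. I define the continuation to imaginary angle, $\gamma=i\vt$, by making this substitution in the action. After rescaling to $w=\vt$, the action is
\begin{equation}\label{action}
I[X,T]=\frac12\int_0^T d\tau\int_0^{\vt}d\sigma\,\Bigl(|\partial_\sigma X|^2+|\partial_\tau X|^2-1\Bigr).
\end{equation}
Its critical points are classical strings, with the Virasoro constraints imposed by varying $T$ and the matching. The regularized area is
\begin{equation}\label{areg}
A(\vt)=\lim_{\eps\to0}\left(\inf_{X,T} I-\frac{|C|}{\eps}\right),
\end{equation}
where $|C|$ is the total length of the loops. The bounds derived below hold for both the upper and the lower limit in (\ref{areg}), so the existence of the limit need not be assumed.

\section{Ladder diagrams}\label{ladder}

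Let $C=C_1\cup\dots\cup C_m$ be a union of disjoint, smooth, simple closed curves in $\mathbb R^4$ without straight segments. In the Feynman gauge, a $U(N)$ propagator between $s\in C_a$ and $t\in C_b$ equals $g^2K(s,t)/N$ times the usual color structure, where
\begin{equation}\label{kernel}
g=\frac{\sqrt\lambda}{4\pi},\qquad
K(s,t)=\frac{|e(s)-e(t)|^2+2(\theta_a\cdot\theta_b-1)}{|x(s)-x(t)|^2}.
\end{equation}
I assume that $\theta_a\cdot\theta_b\ge1$. This covers equal scalar couplings, as in \cite{Zar01}, and imaginary angles. The kernel is then symmetric, continuous and non-negative, and
\begin{equation}\label{diag}
K(s,s)=\kappa(s)^2 .
\end{equation}

A diagram $\Gamma$ is a finite set of chords with distinct ends on $C$. Shrinking each loop to a vertex turns it into a ribbon graph. If the graph has $n_E$ edges, $n_F$ faces and $n_C$ components, its genus $h(\Gamma)$ is defined by
\begin{equation}\label{euler}
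m-n_E+n_F=2n_C-2h(\Gamma).
\end{equation}
Adding a chord raises the genus by zero or one. The genus does not change if the new chord joins two components, runs parallel to an old chord, or has adjacent ends. The free-field connected correlator is $\sum_hN^{2-m-2h}W_h$, where
\begin{equation}\label{Wh}
W_h=\sum_{\substack{\Gamma\ {\rm connected}\\ h(\Gamma)=h}}\ \int\prod_{\{s,t\}\in\Gamma}g^2K(s,t)\,ds\,dt .
\end{equation}
Since there are no straight segments, $K>0$ on a dense set, and so $W_h>0$. The argument of this section works for any symmetric, continuous kernel $K\ge0$ with $W_h>0$, if $\kappa$ is defined by (\ref{diag}).

At strong coupling the chords become dense, and we need a name for their limits. Represent a diagram by the symmetric subset of $C\times C$ that consists of its chords together with the whole diagonal. A \emph{lamination} of genus at most $h$ is a limit of such sets, with $h(\Gamma)\le h$, in the Hausdorff metric. These laminations form a compact space $\mathbb L_h$. Any finite set of chords of $\cL\in\mathbb L_h$ with distinct ends is a diagram of genus at most $h$, because the genus is stable under small displacements of the ends. For one loop and $h=0$, a lamination is a closed family of non-crossing chords of a disk.

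Call a continuous function $D>0$ on $C$ \emph{admissible} for $\cL$ if
\begin{equation}\label{constraint}
D(s)D(t)\ge K(s,t)\qquad\text{for all }(s,t)\in\cL .
\end{equation}
The diagonal part of this condition is $D\ge\kappa$. Define
\begin{equation}\label{F}
F[D]=\int_C ds\left(D+\frac{\kappa^2}{D}\right),\qquad S(\cL)=\inf_{D\ \rm admissible}F[D].
\end{equation}
I will show that
\begin{equation}\label{main}
\boxed{\ \lim_{\lambda\to\infty}\frac{\ln W_h}{\sqrt\lambda}=\frac{S_h}{4\pi},\qquad S_h=\max_{\cL\in\mathbb L_h}S(\cL).\ }
\end{equation}
The proof consists of counting the diagrams on short arcs, and then bounding $W_h$ from above and from below.

Two properties of the variational problem will be used repeatedly. First, if $D$ is admissible for $\cL$ and $\eta>0$, then $(1+\eta)D$ satisfies (\ref{constraint}) strictly, and is therefore admissible for all nearby laminations. Hence $S(\cL)$ is upper semicontinuous and the maximum in (\ref{main}) is attained. The compactness of $\mathbb L_h$ also gives a \emph{covering property}: for every $\eta>0$ there is a finite family of functions with $F[D]\le S_h+\eta$, such that every $\cL\in\mathbb L_h$ admits one of them. Since the inequalities can be made strict, these functions may be taken smooth.

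Second, the bound $S(\cL)\le F[D]$ also holds for a positive \emph{step function} $D$ that satisfies (\ref{constraint}) only for pairs with no end in some finite set $Y$. To see this, include the jumps in $Y$. Raise $D$ continuously, in a small neighborhood of $Y$, so that on $Y$ it takes a fixed value larger than $\max D$ and $\max K/\min D$. The new function is admissible, and the change in $F$ vanishes as the neighborhood shrinks.

Now cut $C$ at $M$ points, at least two on each loop, into open arcs $I_i$ of lengths $\ell_i$. Call a chord \emph{short} if both its ends lie on the same arc, and the ends between them are paired among themselves without crossings. The other chords are \emph{long}. Erase the short chords. Two of the remaining chords are parallel if they bound a two-sided face that contains no cut point. Replacing each maximal bundle of parallel chords by one chord gives the \emph{skeleton} of the diagram, which has the same genus.

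A face of the skeleton without cut points has at least three sides, so $2n_E\ge3(n_F-M)$. For genus at most $h$, eq.~(\ref{euler}) then gives
\begin{equation}
n_E\le B\equiv3(M+m+2h-2).
\end{equation}
There are thus finitely many types of skeleton, where the type records the arc and the order of every end.

A diagram is recovered from its skeleton by choosing the multiplicities of the bundles and inserting the short chords. Suppose that $I_i$ carries $r$ ends of long chords. The number of ways to insert $p$ short chords in the $r+1$ gaps is the $p$-th coefficient in the $(r+1)$-th power of the generating function of Catalan numbers, namely $\frac{r+1}{r+p+1}\binom{r+2p}{p}$. The same count was used in \cite{Cor18a}. The ordered ends sweep the volume $\ell_i^{r+2p}/(r+2p)!$. If each long end has weight $g$ and each short chord has weight $g^2q_i$, the arc contributes
\begin{equation}\label{arc}
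w_i(r,p)=\frac{r+1}{r+p+1}\;\frac{(g\ell_i)^{r+p}}{(r+p)!}\;\frac{(g\ell_iq_i)^p}{p!}.
\end{equation}

Consider first the upper bound. By the covering property, it suffices to estimate the sum of those diagrams of genus at most $h$ for which one fixed function $D$, with $F[D]\le S_h+\eta$, is admissible. Use $D\,ds$ as the measure on the contour. The arcs then have lengths $\ell_i=\int_{I_i}D\,ds$, and a chord has weight $g^2K(s,t)/D(s)D(t)\le g^2$. The weight of a short chord on $I_i$ is at most $g^2q_i$, where $q_i$ is the supremum of $K(s,t)/D(s)D(t)$ on $I_i\times I_i$. For short enough arcs,
\begin{equation}
\sum_i\ell_iq_i\le\int_C\frac{\kappa^2}{D}\,ds+\eta .
\end{equation}
Given the numbers $r_i$ of long ends, the skeleton and the multiplicities can be chosen in at most ${\rm const}\,(1+\sum r_i)^B$ ways. This is less than $c\,(1+\eta)^{\sum r_i}$, with $c$ independent of $g$. The sum of diagrams is therefore at most
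\begin{equation}
c\prod_i\sum_{r,p\ge0}(1+\eta)^rw_i(r,p)\le c\,\exp\Bigl(g\sum_i\ell_i(1+\eta+q_i)\Bigr)\le c\,\e^{g\left[(1+\eta)F[D]+\eta\right]} .
\end{equation}
Since $\eta$ is arbitrary, $\limsup g^{-1}\ln W_h\le S_h$.

For the lower bound, fix $\cL\in\mathbb L_h$ and $\eta>0$, and return to the ordinary arc length. Take the arcs so short that $K$ varies by at most $\eta^2$ on each $I_i\times I_j$. Let $K_{ij}$ be the infimum of $K$ on this set, and put $q_i=K_{ii}$. Call a pair $i\ne j$ a \emph{link} if $K_{ij}>0$ and $\cL$ contains infinitely many chords between $I_i$ and $I_j$ with pairwise distinct ends. If a pair $i\neq j$ with $K_{ij}>0$ is not a link, a maximal family of such chords is finite, and every chord of $\cL$ between the two arcs shares an end with this family. Collect the ends of these families, and the cut points, in a finite set $Y$. Choose also one chord of $\cL$ for each link, with all ends distinct. These chords form a diagram $\Gamma_*$ of genus at most $h$.

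Next, minimize
\begin{equation}
f=\sum_i\ell_i\left(D_i+\frac{q_i}{D_i}\right)\qquad\text{subject to } D_iD_j\ge K_{ij}\text{ on all links}.
\end{equation}
If an arc has $q_i=0$ and no links, set $D_i=0$ and omit it from the sum; it will carry no chords. In the variables $\ln D_i$ of the other arcs the constraints are linear, and $f$ has compact sublevel sets on the allowed region. The minimum $f_*$ is therefore attained, and there are Lagrange multipliers $\nu_{ij}=\nu_{ji}\ge0$ on the links such that
\begin{equation}\label{kkt}
\ell_i\left(D_i-\frac{q_i}{D_i}\right)=\sum_j\nu_{ij},\qquad \nu_{ij}\,(D_iD_j-K_{ij})=0 .
\end{equation}
In particular $D_i^2\ge q_i$. The step function $D_i+\eta$ satisfies (\ref{constraint}) away from $Y$. Indeed, $(D_i+\eta)(D_j+\eta)\ge K_{ij}+\eta^2$ on links, for $i=j$, and whenever $K_{ij}=0$. On $I_i$ we also have $\kappa^2/(D_i+\eta)\le q_i/D_i+\eta$. Consequently,
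\begin{equation}\label{discr}
S(\cL)\le f_*+2\eta|C| .
\end{equation}

The multipliers tell us which diagrams to keep. Replace the chord of $\Gamma_*$ on each link by $k_{ij}=\lfloor g\nu_{ij}\rfloor$ parallel chords. Insert $p_i=\lfloor g\ell_iq_i/D_i\rfloor$ short chords on $I_i$ in all possible ways, and integrate every end over its arc, preserving the order. The genus remains at most $h$. With $r_i=\sum_jk_{ij}$, eq.~(\ref{kkt}) gives
\begin{equation}
\prod_{\rm links}K_{ij}^{k_{ij}}=\prod_iD_i^{r_i},\qquad r_i+p_i=g\ell_iD_i+O(1).
\end{equation}
By (\ref{arc}) and the Stirling formula, these diagrams contribute at least
\begin{equation}\label{lower}
\prod_i\frac{r_i+1}{r_i+p_i+1}\;\frac{(g\ell_iD_i)^{r_i+p_i}}{(r_i+p_i)!}\;\frac{(g\ell_iq_i/D_i)^{p_i}}{p_i!}=\e^{gf_*-O(\ln g)} .
\end{equation}

The diagrams just counted may be disconnected, or may have genus less than $h$. Correcting this costs only a power of $g$. Take a connected diagram $\Gamma_0$ of genus $h$, with $n_0$ chords on which $K>0$. Let its ends vary over small disjoint intervals, so that $K$ stays bounded away from zero. Given a diagram counted in (\ref{lower}), add to it chords of $\Gamma_0$ that join different components, until it is connected. The genus does not change. Then add the other chords of $\Gamma_0$ one at a time. The genus grows in steps of at most one and would end at a value not less than $h$, so we can stop when it equals $h$. The resulting diagram has $O(g)$ chords, and there are $O(g^{n_0})$ ways to specify which of them were added. Integrating over the positions of $\Gamma_0$, we find that $W_h$ is at least ${\rm const}\cdot g^{-n_0}$ times (\ref{lower}).

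Together with (\ref{discr}), this gives $\liminf g^{-1}\ln W_h\ge S(\cL)-2\eta|C|$ for every $\cL$ and $\eta$, and completes the proof of (\ref{main}). The construction also explains the meaning of $D$. The density of short chords is $g\kappa^2/D$, and the density of ends of long chords is $g(D-\kappa^2/D)$.

\section{String breaking}\label{break}

In this section all the scalar couplings are equal. The simplest consequence of (\ref{main}) follows from the identity $D+\kappa^2/D=2\kappa+(D-\kappa)^2/D$, which gives
\begin{equation}\label{curv}
S_h\ge2\int_C\kappa\,ds .
\end{equation}
Equality holds if and only if
\begin{equation}\label{crit}
K(s,t)\le\kappa(s)\kappa(t)\qquad\text{for all }s,t .
\end{equation}
Indeed, under this condition $\kappa+\eta$ is admissible for every lamination. Suppose instead that (\ref{crit}) fails at $(s_0,t_0)$. The chords $(s_0+u,t_0-u)$ with $|u|\le u_0$ define a planar lamination, which I call a \emph{band}. For small $u_0$ and $\eta$ we have $K(s,t)\ge(\kappa(s)+\eta)(\kappa(t)+\eta)$ on the band. At least one end of each chord then has $D\ge\kappa+\eta$, so $F$ exceeds $2\int\kappa\,ds$ by at least $2u_0\eta^2/(\max\kappa+\eta)$.

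The total curvature of a closed curve is at least $2\pi$, with equality only for convex plane curves \cite{Fen29}. For a single loop, therefore,
\begin{equation}\label{fenchel}
\lim_{\lambda\to\infty}\frac{\ln W_0}{\sqrt\lambda}\ge\frac1{2\pi}\oint\kappa\,ds\ge1 .
\end{equation}
The limit equals one only for a circle. To prove this, consider a convex plane curve that satisfies (\ref{crit}). Its curvature cannot vanish, since $\kappa(s)=0$ would imply $e(t)=e(s)$ for all $t$. Taylor expansion gives
\begin{align}
K\left(s-\tfrac u2,s+\tfrac u2\right)-\kappa\left(s-\tfrac u2\right)\kappa\left(s+\tfrac u2\right)
&=u^2\left(\frac{\kappa'^2}{4}-\frac{\kappa\kappa''}{6}\right)+O(u^4)\nonumber\\
&=\frac{u^2}{3}\,\kappa^{5/2}\bigl(\kappa^{-1/2}\bigr)''+O(u^4).
\end{align}
Thus $\kappa^{-1/2}$ is concave and periodic, and hence constant. The diagrams single out the circle in the same way as the minimal area does.

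Consider now several loops. A union of planar laminations of the separate loops is a planar lamination of $C$, and a planar lamination of $C$ restricts to one on each loop. Suppose that (\ref{crit}) holds for points on \emph{different} loops. The constraints between the loops then follow from $D\ge\kappa$, and the variational problem splits:
\begin{equation}\label{factor}
S_0(C)=\sum_aS_0(C_a).
\end{equation}
Since $|e(s)-e(t)|\le2$, a sufficient condition for (\ref{factor}) is
\begin{equation}
|x(s)-x(t)|\ge\frac{2}{\sqrt{\kappa(s)\kappa(t)}}\qquad\text{for $s$, $t$ on different loops.}
\end{equation}
Loops of nowhere vanishing curvature thus factorize exactly beyond a finite distance.

At short distances factorization fails. Let two points $s_0\in C_1$ and $t_0\in C_2$ with $e(s_0)\ne e(t_0)$ approach to a distance $d$. On a fixed small band around them, $D(s)+D(t)\ge2\sqrt{K(s,t)}$, and so
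\begin{equation}
S_0\ge{\rm const}\int_{-u_0}^{u_0}\frac{du}{d+2|u|}\to\infty\qquad(d\to0).
\end{equation}
Take any two loops of nowhere vanishing curvature, and translate one of them from infinity until it first touches the other, at a point where the tangents differ. The excess $S_0(C)-S_0(C_1)-S_0(C_2)$ vanishes identically at first and diverges at the end, so it cannot be analytic. \emph{Every such pair of loops undergoes a string breaking transition.}

For two loops the formula (\ref{main}) can be made more explicit. Let $a=|ds|$ and $b=|dt|$ be the line elements along a matching, and let $\kappa_1,\kappa_2$ be the curvatures at the two ends of a chord. The local problem is
\begin{align}
\Lambda&=\inf_{\substack{D_1\ge\kappa_1,\ D_2\ge\kappa_2\\ D_1D_2\ge K}}\left[a\left(D_1+\frac{\kappa_1^2}{D_1}\right)+b\left(D_2+\frac{\kappa_2^2}{D_2}\right)\right]\nonumber\\
&=2\sqrt{(\kappa_1a+\kappa_2b)^2+\frac{(K-\kappa_1\kappa_2)_+^2}{K}\,ab}\ ,\label{Lambda}
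\end{align}
where $(\cdot)_+$ denotes the positive part, and the fraction is zero at $K=0$. For $K\le\kappa_1\kappa_2$ the infimum is at $D_i=\kappa_i$. Otherwise it is at $D_2=K/D_1$ and $D_1^2=(a\kappa_1^2+bK)/(a+b\kappa_2^2/K)$, where both $D_i\ge\kappa_i$.

Every matching $\pi$ defines a planar lamination, and integration of (\ref{Lambda}) gives $S(\pi)\ge\oint_\pi\Lambda$. If each loop separately satisfies (\ref{crit}), as a circle does, this bound determines the planar exponent:
\begin{equation}\label{two}
S_0=\sup_{\pi}\oint_\pi\Lambda .
\end{equation}

To prove (\ref{two}), note that the chords of a planar diagram that join $C_1$ to $C_2$ lie on a matching. Matchings parameterized by $|ds|+|dt|$ form a compact family, so the same is true for a planar lamination. The constraints within each loop follow from $D\ge\kappa$. Hence $S_0=\max_\pi S(\pi)$. Divide $\pi$ into small pieces. On each piece choose constants $D_1,D_2$ that nearly attain (\ref{Lambda}), with $a,b$ the increments of $s,t$ and with $K,\kappa_1,\kappa_2$ replaced by their maxima on the piece. The pieces project onto non-overlapping arcs, so these constants define a step function that bounds $S(\pi)$ from above. By uniform continuity of $\Lambda$, this bound differs from the integral of $\Lambda$ over the inscribed polygon by an amount that vanishes with the size of the pieces. The polygon is itself a matching, and (\ref{two}) follows. Rounding the polygon shows that the supremum may be restricted to smooth matchings that never pause.

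Sometimes one can find a function $D$ that satisfies (\ref{constraint}) on the whole of $C\times C$, and for which $F[D]=\oint_\pi\Lambda$ on some matching. Then $S_h=F[D]$ for every $h$. As a first example, let $C_1$ be any curve in $\mathbb R^3$. Let $C_2$ be its copy, translated by $L$ along the fourth axis and oppositely oriented. The kernel between the loops is at most $4/L^2$, with equality on the matching of corresponding points. The constant $D=2/L$ satisfies all the constraints if
\begin{equation}
L\le L_*=2\inf_{s\ne t\in C_1}\frac{|x(s)-x(t)|}{|e(s)-e(t)|},
\end{equation}
and on that matching $\Lambda=2(D+\kappa^2/D)\,ds$. Therefore
\begin{equation}\label{elastic}
\lim_{\lambda\to\infty}\frac{\ln W_h}{\sqrt\lambda}=\frac1\pi\oint_{C_1}ds\left(\frac1L+\frac{L\kappa^2}{4}\right),\qquad L\le L_* .
\end{equation}
The exponent is exactly the sum of a length term and a bending term. For a circle of radius $R$ we have $L_*=2R$, and (\ref{elastic}) reduces to the result $2R/L+L/2R$ of \cite{Zar01}.

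For circles in arbitrary position, the criterion (\ref{crit}) gives the exact phase boundary. It is convenient to use polar angles as parameters, so that $\kappa=1$ and $K=R_1R_2|e_1-e_2|^2/|x-y|^2$ between the loops. The string is broken, with $S_h=8\pi$, precisely when $K\le1$ everywhere.

Take equal circles in parallel planes at distance $L$, with axes displaced by $d$. In complex notation, the difference of the radius vectors, $\omega=R(\e^{is}-\e^{it})$, covers the disk $|\omega|\le2R$. The kernels for opposite and for equal orientations are
\begin{equation}
K=\frac{4R^2-|\omega|^2}{L^2+|\omega-d|^2},\qquad K=\frac{|\omega|^2}{L^2+|\omega-d|^2}.
\end{equation}
Testing the inequality $K>1$ at the optimal points, $\omega=d/2$ and $\omega=2R$ respectively, we find the connected phases:
\begin{equation}\label{phases}
L^2+\frac{d^2}{2}<4R^2\quad\text{(opposite)},\qquad L^2+d^2<4Rd\quad\text{(equal)}.
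\end{equation}
The absence of a transition for equal orientations, found in \cite{Zar01,Cor18b}, does not survive a small displacement of the axes.

The order of the transition changes too. Consider a smooth family of pairs of circles with $\max K=1+\epsilon$ between the loops, and suppose that at $\epsilon=0$ the maximum is attained at finitely many non-degenerate points. This is so for opposite orientations with $d>0$, where the two solutions of $\omega=d/2$ are the maxima. For small $\epsilon>0$ the region $K>1$ lies in finitely many squares of size $O(\sqrt\epsilon)$. The step function equal to $1+\epsilon$ on their projections, and to $1$ elsewhere, has $F=8\pi+O(\epsilon^{5/2})$. Conversely, there is a band of length ${\rm const}\sqrt\epsilon$ on which $K\ge1+\epsilon/2$, and it contributes an excess of order $\epsilon^2$ per unit length. Thus, with positive constants $c_1$ and $c_2$,
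\begin{equation}\label{fivehalf}
c_1\epsilon^{5/2}\le S_h-8\pi\le c_2\epsilon^{5/2}.
\end{equation}
The exponent $2$ of the coaxial case arises because the kernel there reaches its maximum along an entire matching.

One such configuration can be solved completely. Let two equally oriented circles lie side by side in a plane, with $\zeta=d/2R$ between $1$ and $2$. Measure the angles $s,t$ mirror-symmetrically from the points of closest approach. Then
\begin{equation}
\frac1{K(s,t)}=1-\frac{\zeta(\cos s+\cos t-\zeta)}{\cos^2\frac{s+t}{2}} .
\end{equation}
The function $\chi(s)=\cos s/(\zeta-\cos s)$ obeys
\begin{equation}
\frac{1}{\chi(s)\chi(t)}=1-\frac{\zeta(\cos s+\cos t-\zeta)}{\cos s\,\cos t}.
\end{equation}
Where $K>1$, we have $\cos s+\cos t>\zeta$ and $0<\cos s\cos t\le\cos^2\frac{s+t}2$. Hence $K\le\chi(s)\chi(t)$ in this region, with equality at $s=t$. The function $D=\max(1,\chi)$ therefore satisfies all the constraints, and it attains (\ref{Lambda}) on the matching $s=t$. The result is
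\begin{equation}\label{coplanar}
\lim_{\lambda\to\infty}\frac{\ln W_h}{\sqrt\lambda}=2+\frac1\pi\int_0^{\arccos(\zeta/2)}ds\,\frac{(2\cos s-\zeta)^2}{\cos s\,(\zeta-\cos s)} .
\end{equation}
Near the transition at $d=4R$, the second term behaves as $\frac{8}{15\pi}(2-\zeta)^{5/2}$.

\section{Ladder limit}\label{limit}

Diagrams with vertices can be dropped systematically in the ladder limit \cite{Cor12,Cor18a}. For two loops with $\theta_1\cdot\theta_2=\cosh\vt$, one takes $\vt\to\infty$ and $\lambda\to0$ with $\hat\lambda=\lambda\e^\vt/4$ fixed. At each order of perturbation theory, only the scalar exchanges between the two loops survive. The propagator becomes $\hat\lambda/4\pi^2|x-y|^2$ between the loops and zero within each loop.

The results (\ref{main}) and (\ref{two}) apply to this case, with $g$ replaced by $\sqrt{\hat\lambda}/2\pi$, $K=|x-y|^{-2}$ between the loops, and $\kappa=0$. Then $\Lambda=2\sqrt{Kab}$ and $S_0=2Q$, so that
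\begin{equation}\label{Q}
\lim_{\hat\lambda\to\infty}\frac{\ln W_0}{\sqrt{\hat\lambda}}=\frac{Q}{\pi},\qquad
Q(C_1,C_2)=\sup_\pi\oint_\pi\frac{\sqrt{|dx|\,|dy|}}{|x-y|}.
\end{equation}
The functional $Q$ is conformally invariant. As an example, let $C_2$ be the oppositely oriented mirror image of $C_1$ in a hyperplane that neither loop meets. Denote the distance to the hyperplane by $x_\perp$. Since $|x-y|\ge2\sqrt{x_\perp y_\perp}$, the integrand is at most $|dx|/4x_\perp+|dy|/4y_\perp$, with equality on the mirror matching. Thus $Q=\oint_{C_1}|dx|/2x_\perp$. For coaxial circles $Q=2\pi R/L$, in agreement with \cite{Cor18a}.

I will now show that the string area (\ref{areg}) satisfies
\begin{equation}\label{match}
\boxed{\ \lim_{\vt\to\infty}\e^{-\vt/2}A(\vt)=-Q(C_1,C_2)\ }
\end{equation}
for every pair of contours. The area law (\ref{arealaw}) then gives $\ln W\simeq\sqrt{\hat\lambda}\,Q/\pi$, exactly as in (\ref{Q}). The maximization over matchings will provide a trial surface, while the dual minimization over $D$ will bound the action of all surfaces from below. In what follows I fix a unit of length, and write $a=|\partial_\sigma X|$, $b=|\partial_\tau X|$.

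To build the trial surface, take a smooth matching without pauses, on which the integral in (\ref{Q}) has the value $Q_\pi$. Parameterize it by
\begin{equation}
d\tau=\frac{\e^{\vt/2}}{2}\,\frac{\sqrt{|dx|\,|dy|}}{|x-y|},\qquad T=\frac{\e^{\vt/2}}{2}\,Q_\pi ,
\end{equation}
and put $J_1=d\tau/|dx|$, $J_2=d\tau/|dy|$. Both are of order $\e^{\vt/2}$, and
\begin{equation}\label{JJ}
4J_1J_2|x-y|^2=\e^{\vt},\qquad \partial_\tau\ln J_{1,2}=O(\e^{-\vt/2}).
\end{equation}
The constants in these and the following estimates depend only on the matching, provided that $\eps\le\e^{-\vt}$. For $0\le\sigma\le\vt/4$, let
\begin{equation}
\xi=x(\tau),\qquad z=\frac{\sinh(\sigma+\delta)}{J_1},\qquad\text{where }\sinh\delta=\eps J_1 .
\end{equation}
Then $a=\coth(\sigma+\delta)$ and $b^2=\sinh^{-2}(\sigma+\delta)+(\partial_\tau\ln z)^2$. The last term is $O(\e^{-\vt})$, because
\begin{equation}
\partial_\tau\ln z=\bigl(\coth(\sigma+\delta)\tanh\delta-1\bigr)\,\partial_\tau\ln J_1 .
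\end{equation}
This part of the surface has the action
\begin{equation}
\int_0^Td\tau\left[\coth\delta-\coth\left(\frac\vt4+\delta\right)+O(\vt\e^{-\vt})\right]=\frac{|C_1|}{\eps}-T+O(1).
\end{equation}
The region $3\vt/4\le\sigma\le\vt$ is attached to $C_2$ in the same way.

For each $\tau$, join the two pieces by a geodesic traversed at constant speed. The distance $\Delta$ between two points of $AdS_5$ is given by
\begin{equation}\label{dist}
\cosh\Delta=\frac{|\xi_1-\xi_2|^2+z_1^2+z_2^2}{2z_1z_2}.
\end{equation}
The ends of the geodesic are at the heights $z_{1,2}=\e^{\vt/4}\bigl(1+O(\e^{-\vt/2})\bigr)/2J_{1,2}$. By (\ref{JJ}), its length is $\vt/2+O(\e^{-\vt/2})$, and so $\int(a^2-1)\,d\sigma=O(\e^{-\vt/2})$ over the middle region. The vector $\partial_\tau X$ is a Jacobi field there. In negative curvature its norm is convex in $\sigma$, and is therefore bounded by the values at the ends, which are $O(\e^{-\vt/4})$. The whole middle region contributes $T\cdot O(\vt\e^{-\vt/2})=O(\vt)$. Adding the three parts, we get
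\begin{equation}\label{Aupper}
A(\vt)\le-\e^{\vt/2}Q_\pi+O(\vt),
\end{equation}
where $Q_\pi$ can be taken arbitrarily close to $Q$.

For the lower bound, fix $\vt$ and $\eta>0$. From here on, $o(1)$ refers to $\eps\to0$ and is uniform in $X$, $T$ and $\tau$. Apply the covering property of sec.~\ref{ladder} to the kernel $|x-y|^{-2}$, and multiply the resulting functions by $1+\eta$. We obtain a finite family of smooth positive functions on $C$ such that, for every matching, one of them satisfies
\begin{equation}\label{Dfam}
D(x)D(y)|x-y|^2\ge1+\eta\quad\text{on the matching},\qquad \int_CD\,ds\le(1+\eta)(2Q+\eta).
\end{equation}
Extend each of them to a smooth positive function on $\mathbb R^4$ that is constant outside a compact set. Given a surface $X$, choose the function that suits its boundary matching, and define
\begin{equation}
J=D\sinh\frac\vt2,\qquad \rho(\sigma,\tau)=\min(\sigma,\vt-\sigma)+\eps J\bigl(\xi(\sigma,\tau)\bigr).
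\end{equation}

For any $\rho>0$,
\begin{equation}\label{bog}
\frac12(a^2+b^2-1)\ge\e^{-\rho}(ab+b)+(a-\coth\rho).
\end{equation}
Indeed, the difference of the two sides is a convex quadratic function of $a$ and $b$, which vanishes together with its gradient at $a=\coth\rho$, $b=1/\sinh\rho$. Hence $I\ge I_1+I_2$, where $I_1$ and $I_2$ are the integrals of the two terms on the right.

The first integral is bounded by the Stokes theorem. Choose a smooth compactly supported one-form $v$ on $\mathbb R^4$, with $|v|\le1$, that equals the unit tangent on $C$. Let $\mu=1+\max|dv|$, where the norm of a two-form is $(\sum_{i<j}\omega_{ij}^2)^{1/2}$. This constant depends only on the contours. Consider the one-form
\begin{equation}
\alpha=\phi(z)\,\e^{-\eps J(\xi)}\,v,\qquad \phi(z)=\sqrt{z^{-2}+\mu^2}-\mu .
\end{equation}
For small $\eps$ we have $\eps|\nabla J|\le1$. The norms in the AdS metric then obey
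\begin{equation}
|\alpha|\le z\phi\,\e^{-\eps J}\le\e^{-\eps J},\qquad
|d\alpha|^2\le z^4\bigl(\phi'^2+\mu^2\phi^2\bigr)\e^{-2\eps J}\le\e^{-2\eps J}.
\end{equation}
The last step uses $z^2|\phi'|=(1+\mu^2z^2)^{-1/2}$ and $z^2\phi\le z(1+\mu^2z^2)^{-1/2}$. The exterior derivative of the world-sheet form $\e^{-\min(\sigma,\vt-\sigma)}X^*\alpha$ is thus bounded in absolute value by $\e^{-\rho}(ab+b)\,d\sigma\,d\tau$. The oriented boundary of the cylinder covers $C_1$ and $C_2$ once each, so
\begin{equation}\label{I1}
I_1\ge\phi(\eps)\int_C\e^{-\eps J}ds\ge\frac{|C|}{\eps}-\mu|C|-\int_CJ\,ds .
\end{equation}

It remains to show that $I_2\ge-o(1)$. We may assume that $I\le|C|/\eps$, since other surfaces already satisfy the bound we are after. For each $\tau$, eq.~(\ref{dist}) gives
\begin{equation}\label{length}
\int_0^\vt a\,d\sigma\ge\ln\frac{|x-y|^2}{\eps^2}.
\end{equation}
For small $\eps$ this exceeds $2\vt$, so that $\int a^2d\sigma\ge4\vt$. It follows that $I\ge\frac38\iint a^2$, and therefore
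\begin{equation}\label{energy}
\iint a^2\,d\sigma\,d\tau\le\frac{8|C|}{3\eps}.
\end{equation}

Put $\sigma_0=\eps\ln(1/\eps)$. Call $\tau$ \emph{regular} if $\xi$ stays within $\sqrt\eps$ of $x(\tau)$ for $\sigma\le\sigma_0$, and within $\sqrt\eps$ of $y(\tau)$ for $\sigma\ge\vt-\sigma_0$. For regular $\tau$, use $J\ge J(x)-O(\sqrt\eps)$ on $\sigma\le\sigma_0$, and $\rho\ge\sigma$ on $\sigma_0\le\sigma\le\vt/2$. Since $\eps\ll\sigma_0\ll1$, this gives
\begin{equation}\label{coth}
\int_0^{\vt/2}\coth\rho\,d\sigma\le\ln\frac{\sinh(\vt/2)}{\eps J(x)}+o(1)=-\ln\bigl(\eps D(x)\bigr)+o(1),
\end{equation}
and similarly on the other half of the interval. Combining (\ref{coth}) with (\ref{length}) and (\ref{Dfam}), we find
\begin{equation}
\int_0^\vt(a-\coth\rho)\,d\sigma\ge\ln\bigl(D(x)D(y)|x-y|^2\bigr)-o(1)\ge0
\end{equation}
for small $\eps$.

For irregular $\tau$, eq.~(\ref{coth}) still holds with $D(x)$ replaced by $\min D$, so the same integral is bounded below by a constant independent of $\eps$. Such values of $\tau$ are rare. By (\ref{dist}), a point with $|\xi-x|\ge\sqrt\eps$ lies at a distance at least $\frac12\ln(1/\eps)$ from $(x,\eps)$, whatever its height. Covering this distance in an interval of length $\sigma_0$ requires $\int a^2d\sigma\ge\ln(1/\eps)/4\eps$. By (\ref{energy}), the irregular set has measure at most $32|C|/(3\ln(1/\eps))$, which tends to zero. Thus $I_2\ge-o(1)$.

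Adding (\ref{I1}), and taking first $\eps\to0$ and then $\eta\to0$, we obtain
\begin{equation}\label{Alower}
A(\vt)\ge-2\sinh\frac\vt2\;Q-\mu|C|
\end{equation}
for every $\vt>0$. The bounds (\ref{Aupper}) and (\ref{Alower}) together prove (\ref{match}).

\section{Discussion}

The conjecture of \cite{Zar01} holds in a precise sense for contours of arbitrary shape. Diagrams without internal vertices always exponentiate with a positive multiple of $\sqrt\lambda$, the circle has the smallest exponent, and generic pairs of loops undergo a string breaking transition. In the ladder limit the relation to strings is direct. The propagators arrange themselves along a matching of the two contours, and a world-sheet built from geodesics over the same matching has the least action to leading order. As in other tests of this kind \cite{Cor12,Byk12}, the two calculations take the limits of large coupling and large angle in opposite orders, so their agreement was not guaranteed.

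The general solution also shows where the analogy stops. Two circles side by side in a plane are conformally equivalent to a coaxial pair, yet their transition has the exponent $5/2$ rather than $2$. Away from the ladder limit the truncated sum is therefore not conformally invariant, and its numerical closeness to the string result depends on the conformal frame. Diagrams with vertices must restore the symmetry, and the present calculation does not determine their effect.

I have found only the leading exponent, at fixed genus. The proof relies on positivity of the propagator, so it does not cover real non-zero angles on $S^5$, which were treated for coaxial circles in \cite{Cor18a,Cor18b}. It would be interesting to extend it to that case, and to see whether the first correction to the ladder limit, known for anti-parallel lines \cite{Byk12}, also matches the string action for arbitrary contours.

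\begin{thebibliography}{99}

\bibitem{Mal98} J.~Maldacena, \emph{Wilson loops in large $N$ field theories}, hep-th/9803002.

\bibitem{Rey98} S.-J.~Rey and J.-T.~Yee, \emph{Macroscopic strings as heavy quarks in large $N$ gauge theory and anti-de Sitter supergravity}, hep-th/9803001.

\bibitem{Dru99} N.~Drukker, D.~J.~Gross and H.~Ooguri, \emph{Wilson loops and minimal surfaces}, hep-th/9904191.

\bibitem{Eri00} J.~K.~Erickson, G.~W.~Semenoff and K.~Zarembo, \emph{Wilson loops in ${\cal N}=4$ supersymmetric Yang-Mills theory}, hep-th/0003055.

\bibitem{Dru00} N.~Drukker and D.~J.~Gross, \emph{An exact prediction of ${\cal N}=4$ SUSYM theory for string theory}, hep-th/0010274.

\bibitem{Pes07} V.~Pestun, \emph{Localization of gauge theory on a four-sphere and supersymmetric Wilson loops}, arXiv:0712.2824.

\bibitem{Eri99} J.~K.~Erickson, G.~W.~Semenoff, R.~J.~Szabo and K.~Zarembo, \emph{Static potential in ${\cal N}=4$ supersymmetric Yang-Mills theory}, hep-th/9911088.

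\bibitem{Zar01} K.~Zarembo, \emph{String breaking from ladder diagrams in SYM theory}, hep-th/0103058.

\bibitem{Gro98} D.~J.~Gross and H.~Ooguri, \emph{Aspects of large $N$ gauge theory dynamics as seen by string theory}, hep-th/9805129.

\bibitem{Cor18a} D.~H.~Correa, P.~Pisani and A.~Rios Fukelman, \emph{Ladder limit for correlators of Wilson loops}, arXiv:1803.02153.

\bibitem{Cor12} D.~Correa, J.~Henn, J.~Maldacena and A.~Sever, \emph{The cusp anomalous dimension at three loops and beyond}, arXiv:1203.1019.

\bibitem{Cor18b} D.~Correa, P.~Pisani, A.~Rios Fukelman and K.~Zarembo, \emph{Dyson equations for correlators of Wilson loops}, arXiv:1811.03552.

\bibitem{Cor23} D.~H.~Correa et al., \emph{Beyond AdS$_2$/dCFT$_1$: insertions in two Wilson loops}, arXiv:2303.17635.

\bibitem{Che26} F.~Chernikov, N.~Gromov and A.~Sever, \emph{Quark anti-quark fusion and walking RG flows}, arXiv:2607.01328.

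\bibitem{Cha07} G.~Chapuy, M.~Marcus and G.~Schaeffer, \emph{A bijection for rooted maps on orientable surfaces}, arXiv:0712.3649.

\bibitem{Deu95} J.-D.~Deuschel and O.~Zeitouni, \emph{Limiting curves for i.i.d.\ records}, Ann.\ Probab.\ {\bf 23} (1995) 852.

\bibitem{Gui04} A.~Guionnet and C.~Mazza, \emph{Long time behavior of the solutions to non-linear Kraichnan equations}, math/0409274.

\bibitem{Dym06} A.~Dymarsky, S.~Gubser, Z.~Guralnik and J.~Maldacena, \emph{Calibrated surfaces and supersymmetric Wilson loops}, hep-th/0604058.

\bibitem{Ale08} S.~Alexakis and R.~Mazzeo, \emph{Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds}, arXiv:0802.2250.

\bibitem{Zar99} K.~Zarembo, \emph{Wilson loop correlator in the AdS/CFT correspondence}, hep-th/9904149.

\bibitem{Ole00} P.~Olesen and K.~Zarembo, \emph{Phase transition in Wilson loop correlator from AdS/CFT correspondence}, hep-th/0009210.

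\bibitem{Dou31} J.~Douglas, \emph{The problem of Plateau for two contours}, J.\ Math.\ and Phys.\ {\bf 10} (1931) 315.

\bibitem{Fen29} W.~Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math.\ Ann.\ {\bf 101} (1929) 238; K.~Borsuk, \emph{Sur la courbure totale des courbes ferm\'ees}, Ann.\ Soc.\ Polon.\ Math.\ {\bf 20} (1947) 251.

\bibitem{Byk12} D.~Bykov and K.~Zarembo, \emph{Ladders for Wilson loops beyond leading order}, arXiv:1206.7117.

\end{thebibliography}

\end{document}
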